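\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\R{\mathbf{R}}
\def\e{\epsilon}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\Hill{\mathcal{H}}
\def\cone{\mathcal{P}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[From Syzygy Back to Brake]{From Syzygy Back to Brake}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Celestial mechanics, three-body problem, brake orbits, syzygy, Jacobi-Maupertuis metric}

\subjclass[2020]{70F07, 70F10, 70G75, 37N05}

\begin{abstract}
We prove that, for all masses, a three-body brake orbit of given energy is determined up to congruence by its first syzygy. The syzygy map of Moeckel, Montgomery and Venturelli is a homeomorphism onto a star-shaped region which avoids the Hill boundary and is bounded by three analytic curves of focal points. Brake orbits have no caustics before syzygy. Stopped at the right time, they sweep out the Hill region exactly once, and they are precisely the Jacobi-Maupertuis minimizers to the Hill boundary. These last results hold for $n$ bodies in $\R^{n-1}$.
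\end{abstract}

\maketitle

\section{Introduction and Main Results.}\label{SecIntro}

Release three gravitating bodies from rest and stop them as soon as they lie on a line. This paper shows that the final configuration and the energy determine the initial triangle, and it identifies the final configurations which occur. A solution starting from rest is called a {\em brake orbit}, and a collinear configuration is called a {\em syzygy}. We count all collisions as syzygies.

Fix the energy $-h<0$ and identify congruent configurations, allowing reflections. Let $U$ be the negative of the potential energy. The motion takes place in the {\em Hill region} $\Hill=\{U\ge h\}$, and brake orbits start on the {\em Hill boundary} $\Sigma=\{U=h\}$. The latter is a closed disc with three boundary points removed. Its interior $\Sigma^+$ consists of the noncollinear triangles, and its boundary $\Sigma^0$ consists of three arcs of collinear ones. The collinear configurations form the {\em syzygy plane}. We give this plane polar coordinates $(r,\theta)$, where $r^2=I$ is the moment of inertia and $\theta$ is the shape. Then $U=V(\theta)/r$, and the collinear part of the Hill region is $\Hill^0=\{r\le V(\theta)/h\}$.

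By Montgomery's theorem \cite{Mont,Mont2}, every brake orbit starting in $\Sigma^+$ reaches the syzygy plane. The first point at which it does so defines the {\em syzygy map}
$$F:\Sigma^+\to\Hill^0 .$$
The equilateral triangle collapses homothetically and is sent to triple collision.

This map was introduced by Moeckel, Montgomery and Venturelli \cite{MMV}. Their main theorem says that $F$ is continuous away from the equilateral triangle, that its image contains a neighborhood of the binary collisions, and that it is continuous at the equilateral triangle for an open set of masses. They observed that the condition on the masses could be dropped if $I$ always decreases until the first syzygy. Link, Osburg, Scholz and Quaschner \cite{LOSQ} have recently proved this monotonicity, so continuity for all masses should be regarded as known.

The global questions raised in \cite{MMV} were not settled by this work. The original aim of \cite{MMV} was to invert $F$, and the obstacle was that two brake orbits might cross before syzygy. Numerical experiments there suggested that $F$ is not onto and that its image is bounded by conjugate points. Whether $F$ extends to $\Sigma^0$ was also left open. Our first theorem answers all of these questions. In it, the {\em focal point} of a collinear brake orbit is the first point at which the infinitesimally close noncollinear brake orbits become collinear (see section~\ref{SecFocal}).

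\begin{theorem}\label{thm:main}
For all positive $m_1,m_2,m_3$ and $h$ there is a function $\rho(\theta)$ with the following properties.

(i) The syzygy map is a homeomorphism of $\Sigma^+$ onto the open set
$$\Omega=\{(r,\theta):0\le r<\rho(\theta)\}.$$

(ii) At the three binary collision shapes $\rho=\infty$. Elsewhere $\rho$ is real analytic and $0<\rho<V/h$. In particular $F$ is not onto, and $\overline\Omega$ does not meet the Hill boundary.

(iii) $F$ extends to a homeomorphism $\Sigma\to\overline\Omega$. The extension sends each point of $\Sigma^0$ to the focal point of its brake orbit, and these focal points make up the three curves $r=\rho(\theta)$. With the squared side lengths as coordinates, $F$ is an analytic local diffeomorphism at every point of $\Sigma$ whose image is not a collision.

(iv) Near infinity, $\Omega$ consists of three cusps about the collision rays. On the boundary curve where $m_2$ lies between $m_1$ and $m_3$,
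$$r_{12}\sim\left(\frac{15\pi}{16}\,\frac{m_3}{m_1+m_2}\right)^{2}\left(\frac{m_1m_2}{h}\right)^{7}\frac1{r_{23}^{6}}\qquad\text{as } r_{23}\to\infty .$$
The other five ends are obtained by permuting the indices.
\end{theorem}

A collision-free syzygy has {\em type} $j$ if $m_j$ is the middle mass. The theorem tells us how the types are distributed over the initial triangles.

\begin{cor}\label{cor:types}
For all masses, the triangles in $\Sigma^+$ whose first syzygy has $r_{ij}=0$ form a single simple arc starting at the equilateral triangle. The three arcs have no other point in common. They cut $\Sigma^+$ into three open discs, one for each type of first syzygy.
\end{cor}

\begin{proof}
The three collision rays lie in $\Omega$ and cut it into three open discs, one for each type. Apply $F^{-1}$.
\end{proof}

{\bf Filling the Hill Region.} Theorem~\ref{thm:main} rests on a result which holds for any number $n\ge3$ of bodies moving in $\R^{n-1}$, for example four bodies in space. Call a configuration {\em degenerate} if it lies in a hyperplane. Degenerate configurations play the role of syzygies, as in \cite{Mont3}. We keep the notation $\Hill,\Sigma,\Sigma^+,\Sigma^0,\Hill^0$, with ``degenerate'' in place of ``collinear''.

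In section~\ref{SecFocal} we attach to each $B_0\in\Sigma$ a {\em focal time} $\tau(B_0)>0$. If $B_0\in\Sigma^+$, this is the first time at which the brake orbit from $B_0$ is degenerate. The part of a brake orbit over an interval $[0,T]$ with $T\le\tau$ will be called a {\em brake arc}. Let $E(B_0,t)$ be the configuration at time $t$ on the brake orbit from $B_0$, and put
$$\D=\{(B_0,t):B_0\in\Sigma,\ 0\le t\le\tau(B_0)\},\qquad F(B_0)=E(B_0,\tau(B_0)).$$

\begin{theorem}\label{thm:fill}
Let $n\ge3$, and let the masses and $h>0$ be arbitrary.

(i) The focal time is bounded and continuous on $\Sigma$, and $E:\D\to\Hill$ is a homeomorphism. With the squared mutual distances as coordinates, $E$ is an analytic diffeomorphism on $\{0<t<\tau\}$.

(ii) $F$ maps $\Sigma^+$ homeomorphically onto an open subset $\Omega$ of $\Hill^0$ containing the total collision, and it maps $\Sigma$ homeomorphically onto $\overline\Omega$. The set $\overline\Omega$ is disjoint from $\Sigma$. The complement $\Hill^0\setminus\Omega$ is the union of the brake arcs starting in $\Sigma^0$.
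\end{theorem}

Thus the collar of brake orbits which Seifert \cite{Seifert} constructed near the Hill boundary extends over the whole Hill region, collisions included.

\medskip
{\bf Variational Methods.} The Jacobi-Maupertuis (JM) length of a rectifiable curve $\gamma$ in the Hill region is
$$L(\gamma)=\int_\gamma\sqrt{2(U-h)}\,ds ,$$
where $ds$ is arclength in the mass metric. It is known that every point of the Hill region is joined to the Hill boundary by a curve of least JM length, and that this curve is a brake orbit. See \cite[Theorem 3]{MMV} for three bodies and \cite{Mont4} for $n$ bodies. We prove the converse, together with uniqueness.

\begin{theorem}\label{thm:JM}
Let $q$ be a configuration of $n$ bodies in $\R^{n-1}$ with $U(q)>h$, possibly a collision. Up to isometries of $\R^{n-1}$ fixing $q$, exactly one brake arc of energy $-h$ ends at $q$. It has least JM length among the curves in the Hill region which join $q$ to the Hill boundary. Every other minimizer is obtained from it by such an isometry, a reparametrization, and the addition of a curve lying in the Hill boundary.
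\end{theorem}

So $F^{-1}(q)$ is found by minimizing JM length from $q$ to the Hill boundary, which is the construction proposed in \cite{MMV}.

\medskip
{\bf Commentary.} The idea behind the proofs is that the reduced action is convex when the squared mutual distances are used as coordinates. Convexity of $U$ in these coordinates is well known and is used in \cite{MMV}. The reduced kinetic energy is the Bures-Wasserstein metric on positive matrices \cite{BJL}, which is jointly convex in position and velocity. We use the convexity only through one exact identity, Proposition~\ref{prop:identity}. This is Legendre's classical completion of the square, applied to the full action instead of its second variation. It shows that every brake arc is a global minimizer for its own duration. A short comparison then passes from fixed time to fixed energy.

Several tools are borrowed. The matrix form of Newton's equations and the reduction to Gram matrices are those of Albouy and Chenciner \cite{AC}. The matrix Riccati equation was applied to syzygies by Tsygvintsev \cite{Tsy}. The negativity of its solution along a brake orbit is the key step of \cite{LOSQ}. Variations in a direction perpendicular to the motion are used, for instance, in \cite{CF}. A different, computer-assisted calibration has recently been used to prove uniqueness of the figure eight minimizer \cite{Stav}. The one substantial result that we quote is Marchal's theorem.

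For $n\ge4$ we do not determine whether $\Omega$ is star-shaped, or which partial collisions it contains. Our proofs of those parts of Theorem~\ref{thm:main} use the ordering of three bodies on a line.

\medskip
{\bf Outline.} Section~\ref{SecEq} sets up the equations and defines the focal time. Section~\ref{SecVariational} treats minimizers and proves Theorem~\ref{thm:JM}. Section~\ref{SecSyzygyMap} proves Theorem~\ref{thm:fill}. In section~\ref{SecImage} we return to three bodies and prove Theorem~\ref{thm:main}.

\section{Equations of Motion and Reduction}\label{SecEq}

\subsection{Reduction}
Put $N=n-1$ and fix the center of mass at the origin. A configuration $(q_1,\dots,q_n)$ in $\R^d$ is described by the $d\times N$ matrix $X$ whose columns are its mass-weighted Jacobi vectors. The mass metric becomes $\langle X,Z\rangle=\tr(XZ^T)$, so $I=|X|^2$ and the kinetic energy is $K=\frac12|\dot X|^2$. There are constant column vectors $e_{ij}\in\R^N$ such that
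$$q_j-q_i=Xe_{ij},\qquad r_{ij}=|Xe_{ij}|.$$
They span $\R^N$ and satisfy $e_{ij}+e_{jk}=e_{ik}$. Newton's equations for $U=\sum_{i<j}m_im_j/r_{ij}$ are
\begin{equation}\label{eq:newton}
\ddot X=-XA,\qquad A=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\,e_{ij}e_{ij}^T .
\end{equation}
The matrix $A$ is symmetric and positive definite. Unless stated otherwise $d=N$. For $d>N$ we regard $\R^N$ as a subspace of $\R^d$.

Two configurations are congruent if and only if they have the same Gram matrix $B=X^TX$. The space of congruence classes is therefore the cone $\cone$ of positive semidefinite $N\times N$ matrices, and the degenerate classes form its boundary. The functions $r_{ij}^2=e_{ij}^TBe_{ij}$ are linear coordinates on the space of symmetric matrices. The function $U:\cone\to(0,\infty]$ is continuous, so $\Sigma$ and $\Hill$ are closed in $\cone$. On the open set of symmetric matrices where all $r_{ij}^2>0$, both $U$ and $A$ are analytic functions of $B$, and
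\begin{equation}\label{eq:dU}
dU(B')=-\tfrac12\tr(AB').
\end{equation}
Hence $\Sigma$ lies in an analytic hypersurface $\widetilde\Sigma=\{U=h\}$ of that open set.

\subsection{The Focal Time}\label{SecFocal}
Let $X$ be the brake orbit with collision-free initial configuration $X_0$, and put $B_0=X_0^TX_0$. Its energy is $-h$, where $h=U(B_0)$. By (\ref{eq:newton}) we have $X=X_0Y$ and $B=Y^TB_0Y$, where the $N\times N$ matrix $Y$ solves
\begin{equation}\label{eq:Y}
\ddot Y=-YA(Y^TB_0Y),\qquad Y(0)=\Id,\qquad\dot Y(0)=0 .
\end{equation}
This equation makes sense for every $B_0\in\widetilde\Sigma$ and depends analytically on $B_0$.

The {\em focal time} $\tau=\tau(B_0)$ is the supremum of the times $t$ such that the solution exists, is collision-free and has $\det Y>0$ on $[0,t]$. The rank of $X$ is constant on $[0,\tau)$. If $X_0$ is a collinear triangle, then $\det Y$ is proportional to the first-order term in the area along nearby noncollinear brake orbits. This explains the name.

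On $[0,\tau)$ put $C=Y^{-1}\dot Y$. Then
\begin{equation}\label{eq:riccati}
\dot X=XC,\qquad\dot C=-A-C^2,\qquad C(0)=0 .
\end{equation}
The {\em action} of a path $Z$ is $\A(Z)=\int(K+U)\,dt$. The signs of $C$ and $\dot I$ in the next proposition were found for noncollinear triangles in \cite{LOSQ}, by the same argument.

\begin{proposition}\label{prop:riccati}
The focal time is finite. For $0<t<\tau$ the matrix $C$ is symmetric, $\dot I<0$, and
\begin{equation}\label{eq:Cbound}
0<-C(t)\le(\tau-t)^{-1}\Id .
\end{equation}
The path $X$ extends to an $H^1$ path on $[0,\tau]$ with finite action. Either $X(\tau)$ is a collision, or the solution continues past $\tau$ and $\det Y(\tau)=0$. In both cases $X(\tau)$ is degenerate.
\end{proposition}

\begin{proof}
The matrices $C$ and $C^T$ solve the same initial value problem, so they are equal. Then $\dot C\le-A<0$, which gives $C<0$ and $\dot I=2\tr(XCX^T)<0$. For a unit vector $v$, the positive function $f=-v^TCv$ satisfies $\dot f\ge|Cv|^2\ge f^2$. Hence $1/f(t)\ge t'-t$ whenever $0<t<t'<\tau$. This proves that $\tau<\infty$, and it proves (\ref{eq:Cbound}).

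The Lagrange-Jacobi identity reads $\ddot I=2K-2h$. Since $\dot I(0)=0$ and $\dot I(t)<0$, it gives $\int_0^tK<ht$. So $K$ and $U=K+h$ are integrable on $[0,\tau)$. If the limit $X(\tau)$ is not a collision, then $A$ is continuous on $[0,\tau]$ and the solution continues. In that case $\det Y(\tau)=0$ by the definition of $\tau$.
\end{proof}

From now on a {\em brake arc of duration $T$} is the restriction of a brake orbit in $\R^N$ to $[0,T]$, where $0\le T\le\tau$. Its energy is arbitrary unless specified.

\section{Variational Methods: Existence and Uniqueness of Minimizers}\label{SecVariational}

\subsection{Fixed Time}
We first compare a brake arc with paths which have the same duration and the same endpoint. The initial point is left free.

\begin{proposition}\label{prop:identity}
Let $X$ be a brake arc of duration $T>0$. Let $Z$ be an $H^1$ path of configurations in $\R^d$, $d\ge N$, defined on $[0,T]$, with finite action and with $Z(T)=X(T)$. Write $r_{ij}$ and $s_{ij}$ for the mutual distances of $X$ and $Z$. Then
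\begin{equation}\label{eq:identity}
\A(Z)-\A(X)=\int_0^T\Big(\frac12|\dot Z-ZC|^2+\sum_{i<j}m_im_j\frac{(s_{ij}-r_{ij})^2(s_{ij}+2r_{ij})}{2s_{ij}r_{ij}^3}\Big)dt .
\end{equation}
In particular $\A(Z)\ge\A(X)$, and equality holds only if $Z=gX$ for some $g\in O(d)$.
\end{proposition}

\begin{proof}
By (\ref{eq:riccati}) and the symmetry of $C$,
$$\tfrac12|\dot Z-ZC|^2+\tfrac12\tfrac{d}{dt}\tr(ZCZ^T)=\tfrac12|\dot Z|^2-\tfrac12\tr(ZAZ^T)$$
almost everywhere. Therefore
$$\tfrac12|\dot Z|^2+U(Z)=\tfrac12|\dot Z-ZC|^2+\tfrac12\tfrac{d}{dt}\tr(ZCZ^T)+\sum_{i<j}m_im_j\Big(\frac1{s_{ij}}+\frac{s_{ij}^2}{2r_{ij}^3}\Big).$$
Subtract the same equation for $Z=X$, and use
$$\frac1s+\frac{s^2}{2r^3}-\frac3{2r}=\frac{(s-r)^2(s+2r)}{2sr^3}.$$
Integrating over $[0,t]$ with $t<T$, we obtain (\ref{eq:identity}) for that interval, with an additional boundary term at $t$. There is none at $0$ because $C(0)=0$. With $\xi=Z-X$, the boundary term is
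$$\tfrac12\tr(ZCZ^T)-\tfrac12\tr(XCX^T)=\langle\xi,\dot X\rangle+\tfrac12\tr(\xi C\xi^T).$$

Since $\xi(T)=0$, we have $|\xi(t)|^2\le(T-t)\int_t^T|\dot\xi|^2=o(T-t)$. By (\ref{eq:Cbound}), $\tr(\xi C\xi^T)\to0$ as $t\to T$. Since $\dot X\in L^2$, there are times $t_k\to T$ with $(T-t_k)|\dot X(t_k)|^2\to0$, and along these times $\langle\xi,\dot X\rangle\to0$. The integrand in (\ref{eq:identity}) is nonnegative, so monotone convergence proves the identity. Note that the argument allows $T=\tau$ and allows $X(T)$ to be a collision.

If $\A(Z)=\A(X)$, then $\dot Z=ZC$, so $Z=Z(0)Y$. Also $s_{ij}\equiv r_{ij}$, so $Z(0)=gX(0)$ for some $g\in O(d)$. Hence $Z=gX$.
\end{proof}

One spare dimension gives a convenient way to avoid collisions. Fix a row vector $w$ with $we_{ij}\ne0$ for all $i<j$. Given a path $Z$ in $\R^N$ on $[0,T]$ and $\e>0$, let $Z^\e$ be the path in $\R^{N+1}$ obtained by appending the row $\e(T-t)^{2/3}w$. It has the same endpoint as $Z$, and
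\begin{equation}\label{eq:lift}
\begin{gathered}
U(Z^\e)\le\min\{U(Z),\ c_1\e^{-1}(T-t)^{-2/3}\},\\
\int_0^TK(Z^\e)\,dt=\int_0^TK(Z)\,dt+c_2\e^2T^{1/3},
\end{gathered}
\end{equation}
where $c_1,c_2$ depend only on the masses and $w$. Take $Z$ constant and $\e=1$. We see that every configuration is the endpoint of a path of duration $T$ and action at most $c_0T^{1/3}$, where $c_0=3c_1+c_2$. By Proposition~\ref{prop:identity}, every brake arc of duration $T$ and energy $-h$ therefore satisfies
\begin{equation}\label{eq:bounds}
hT\le\A(X)\le c_0T^{1/3},\qquad|X(t)-X(0)|^2\le2c_0T^{4/3}\quad(0\le t\le T).
\end{equation}
In particular $\tau\le(c_0/h)^{3/2}$ on $\Sigma$.

We will use Marchal's theorem \cite{Marchal,Chenciner,FT} in the following form. {\em In the Newtonian $n$-body problem in $\R^d$, $d\ge2$, a path which minimizes the action among all $H^1$ paths with the same endpoints and the same time interval is collision-free at interior times.}

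\begin{proposition}\label{prop:exist}
For every configuration $q$ in $\R^N$ and every $T>0$ there is a brake arc of duration $T$ ending at $q$.
\end{proposition}

\begin{proof}
Minimize $\A$ among the $H^1$ paths in $\R^{N+1}$ which are defined on $[0,T]$ and end at $q$. The action is coercive, weakly lower semicontinuous and not identically infinite, so a minimizer $X$ exists. Its even extension to $[-T,T]$ minimizes the action among paths from $q$ to $q$. By Marchal's theorem this extension is a collision-free solution on $(-T,T)$. Being even, it has $\dot X(0)=0$.

Thus $X=X(0)Y$ on $[0,T)$, and the motion takes place in the column space of $X(0)$, which has dimension at most $N$. After an isometry of $\R^{N+1}$, we may assume that $X$ lies in $\R^N$ and still ends at $q$.

It remains to show that $Y$ is invertible on $[0,T)$. Let $y(t)$ be a Lipschitz row vector which vanishes near $T$. Append the row $\e y$ to $X$ and expand the action to order $\e^2$. Minimality gives
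$$\mathcal Q(y,y):=\int_0^T\big(|\dot y|^2-yAy^T\big)\,dt\ge0 .$$
Suppose that $vY(t_0)=0$ with $v\ne0$ and $0<t_0<T$. Let $y=vY$ on $[0,t_0]$ and $y=0$ afterwards. Integration by parts gives $\mathcal Q(y,z)=\langle v\dot Y(t_0),z(t_0)\rangle$ for every admissible $z$. So $\mathcal Q(y,y)=0$. As $\mathcal Q$ is nonnegative, $\mathcal Q(y,z)=0$ for all $z$, and hence $v\dot Y(t_0)=0$. Then $vY\equiv0$, contradicting $Y(0)=\Id$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $X_k$ be brake arcs with durations $T_k\to T>0$. Suppose that one of the sequences $X_k(0)$, $X_k(T_k)$ is bounded. Then a subsequence of the paths $X_k(T_kt/T)$ converges uniformly on $[0,T]$ to a brake arc of duration $T$.
\end{lemma}

\begin{proof}
By (\ref{eq:bounds}) the reparametrized paths are bounded in $H^1$. Pass to a subsequence which converges weakly and uniformly to a path $X$. Then $\A(X)\le\liminf\A(X_k)$.

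Put $q_k=X_k(T_k)$ and $q=X(T)$, and let $X_*$ be a brake arc of duration $T$ ending at $q$. The path $Z_k(t)=X_*(Tt/T_k)+q_k-q$ has duration $T_k$ and ends at $q_k$. By Proposition~\ref{prop:identity}, $\A(X_k)\le\A(Z_k^\e)$. For fixed $\e$, rescale time to $[0,T]$ and apply dominated convergence, using (\ref{eq:lift}). This gives
$$\A(Z_k^\e)\to\A(X_*^\e)\le\A(X_*)+c_2\e^2T^{1/3}.$$
Letting $\e\to0$, we obtain $\A(X)\le\A(X_*)$. By Proposition~\ref{prop:identity}, $X=gX_*$ with $g\in O(N)$.
\end{proof}

\subsection{Fixed Energy}
Put $\A_h(Z)=\int(K+U-h)\,dt$. For paths of the same duration, comparing $\A_h$ is the same as comparing $\A$. Along a path of energy $-h$ the integrand is $2K$, and $\A_h$ equals the JM length. Along a path resting on the Hill boundary the integrand vanishes. Since the initial point in Proposition~\ref{prop:identity} is free, we can adjust the duration of a competitor either by cutting off its beginning or by letting it wait.

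\begin{proposition}\label{prop:unique}
Every configuration $q$ with $U(q)\ge h$ is the endpoint of a brake arc of energy $-h$. Any two such arcs have the same duration and differ by an element of $O(N)$ fixing $q$.
\end{proposition}

\begin{proof}
Let $X_1,X_2$ be two such arcs, and suppose that their durations satisfy $T_1<T_2$. Cut $X_2$, keeping only its last $T_1$ units of time. The result is a competitor for $X_1$, and the part thrown away has $\A_h=\int2K>0$. So $\A_h(X_1)<\A_h(X_2)$. This also holds if $T_1=0$.

On the other hand, wait at $X_1(0)$ for the time $T_2-T_1$ and then follow $X_1$. This is a competitor for $X_2$, and the waiting adds nothing to $\A_h$. So $\A_h(X_2)\le\A_h(X_1)$, a contradiction.

Thus $T_1=T_2$. If this common duration is positive, Proposition~\ref{prop:identity} applies to both arcs and gives $X_2=gX_1$. If it is zero there is nothing to prove.

For existence we may assume that $U(q)>h$. For $T>0$, let $X_T$ be a brake arc of duration $T$ ending at $q$. By Proposition~\ref{prop:identity}, the number $h(T)=U(X_T(0))$ does not depend on the choice of $X_T$. By Lemma~\ref{lem:compact}, it is continuous in $T$. The bounds (\ref{eq:bounds}) show that $h(T)\to0$ as $T\to\infty$. They also show that $X_T(0)\to q$ as $T\to0$, so that $h(T)\to U(q)\in(h,\infty]$. Hence $h(T)=h$ for some $T$.
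\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JM}]
The first assertion is Proposition~\ref{prop:unique}. Let $X$ be the brake arc and let $T>0$ be its duration. Let $\gamma$ be a rectifiable curve in the Hill region from $q$ to the Hill boundary, with $L(\gamma)<\infty$. Parametrize it by arclength $s$, and let $s_1$ be the first parameter at which $U=h$. For $0\le s<s_1$ put
$$t(s)=\int_0^s\big(2(U(\gamma(\sigma))-h)\big)^{-1/2}\,d\sigma .$$
The integrand is continuous. It is positive almost everywhere because $L(\gamma)<\infty$. So $t(s)$ has a locally absolutely continuous inverse $s(t)$, defined for $0\le t<T_\gamma$, where $T_\gamma\le\infty$. The path $Z(t)=\gamma(s(t))$ has energy $-h$ almost everywhere, and $\A_h(Z)=L(\gamma|_{[0,s_1]})$.

If $T_\gamma>T$, restrict $Z$ to $[0,T]$. If $T_\gamma\le T$, extend it to $[0,T]$ by the constant $\gamma(s_1)$. Reversing time, we obtain a competitor $\widehat Z$ for $X$, and
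$$L(X)=\A_h(X)\le\A_h(\widehat Z)\le L(\gamma|_{[0,s_1]})\le L(\gamma).$$

If equality holds throughout, then $\widehat Z=gX$. This path starts on the Hill boundary, so $T_\gamma\le T$. It is constant on no interval, so $T_\gamma=T$. Therefore $\gamma|_{[0,s_1]}$ is $gX$ traced backwards. The rest of $\gamma$ has JM length zero and so lies in the Hill boundary.
\end{proof}

\section{The Syzygy Map}\label{SecSyzygyMap}

\subsection{Absence of Caustics}
The next proposition is the infinitesimal form of Proposition~\ref{prop:unique}. Using (\ref{eq:Y}), we extend $E$ analytically to initial conditions in $\widetilde\Sigma$.

\begin{proposition}\label{prop:nocaustic}
Let $B_0\in\Sigma$.

(a) If $0<T<\tau(B_0)$, then the differential of $E$ at $(B_0,T)$ is invertible.

(b) Suppose that $n=3$ and that $F(B_0)$ is not a collision. Then $\tau$ and $F$ extend analytically to a neighborhood of $B_0$ in $\widetilde\Sigma$, and $F$ is a local diffeomorphism from this neighborhood to the syzygy plane.
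\end{proposition}

\begin{proof}
(a) Let $(B_{0,\e},T_\e)$ be an analytic curve in $\widetilde\Sigma\times\R$ through $(B_0,T)$. Let $B_\e(t)$ and $C_\e(t)$ be the corresponding solutions, evaluated at the shifted time $t+T_\e-T$. Then $B_\e(T)=E(B_{0,\e},T_\e)$. A prime will denote $\partial/\partial\e$ at $\e=0$.

Differentiating $\dot B=CB+BC$ and $\dot C=-A-C^2$ gives
$$\dot B'=CB'+B'C+C'B+BC',\qquad\dot C'=-A'-CC'-C'C,$$
where $A'=-\frac32\sum m_im_jr_{ij}^{-5}(e_{ij}^TB'e_{ij})\,e_{ij}e_{ij}^T$. It follows that
\begin{equation}\label{eq:monotone}
\frac d{dt}\tr(B'C')=2\tr(C'BC')+\frac32\sum_{i<j}\frac{m_im_j}{r_{ij}^5}\,(e_{ij}^TB'e_{ij})^2 .
\end{equation}
Both terms on the right are nonnegative, since $B\ge0$ and $C'$ is symmetric.

At $t=0$ we have $B'(0)=B_0'$ and $C'(0)=-T'A(0)$. Since $B_0'$ is tangent to $\widetilde\Sigma$, equation (\ref{eq:dU}) shows that $\tr(B'C')=0$ at $t=0$. Suppose that $B'(T)=0$. Then $\tr(B'C')\to0$ as $t\to T$, so the right side of (\ref{eq:monotone}) vanishes identically. This forces $B'\equiv0$, and so $B_0'=0$. Now $0=B'(T)=T'\dot B(T)$, and $\tr\dot B(T)=\dot I(T)<0$, so $T'=0$. Thus the differential is injective. Its source and target have the same dimension.

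(b) Since $X(\tau)\ne0$, the $2\times2$ matrix $Y(\tau)$ has rank one. Choose orthonormal row vectors $v_1,v_2$ with $v_1Y(\tau)=0$, and put $y_i=v_iY$. The vectors $\dot y_1(\tau)$ and $y_2(\tau)$ are nonzero. They are orthogonal, because $\langle\dot y_1,y_2\rangle-\langle y_1,\dot y_2\rangle$ is constant and vanishes at $t=0$. Hence $\det Y$ has a simple zero at $\tau$. By the implicit function theorem, $\tau$ and $F$ extend analytically.

Now repeat the argument of (a) with $T_\e=\tau(B_{0,\e})$. The only new point is that $C_\e$ has a pole at $t=T$. Since the zero of $\det Y$ is simple,
$$C_\e(t)=\frac{P_\e}{t-T}+(\text{a function analytic in }(t,\e))$$
near $(T,0)$. The matrix $P_\e$ is symmetric. The Riccati equation gives $P_\e^2=P_\e$, and the formula $\tr C=\frac d{dt}\log\det Y$ gives $\tr P_\e=1$. So $P_\e$ is an orthogonal projection of rank one.

Since $\dot B=CB+BC$ has no pole, $P_\e B_\e(T)+B_\e(T)P_\e=0$. This implies $P_\e B_\e(T)=0$, and therefore
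$$B_\e(T)=\big(\tr B_\e(T)\big)(\Id-P_\e).$$
The trace is positive, so the extension of $F$ takes its values in the syzygy plane. Moreover, if $B'(T)=0$ then $P'=0$, and $C'$ is bounded near $T$. Once again $\tr(B'C')\to0$ as $t\to T$, and (\ref{eq:monotone}) gives $B_0'=0$. So $F$ is an immersion between surfaces.
\end{proof}

\subsection{Continuity and Invertibility}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
(i) By Proposition~\ref{prop:unique}, $E:\D\to\Hill$ is a bijection. By (\ref{eq:bounds}), $\tau$ is bounded.

Let $(B_k,t_k)\in\D$ converge to $(B_0,t)$, and let $X_k$ be the brake arc of duration $t_k$ which starts at $B_k^{1/2}$. We claim that $(B_0,t)\in\D$ and that $E(B_k,t_k)\to E(B_0,t)$. If $t=0$, this follows from (\ref{eq:bounds}). If $t>0$, Lemma~\ref{lem:compact} shows that every subsequence of $X_k$ has a further subsequence converging to a brake arc of duration $t$ which starts at $B_0^{1/2}$. This proves the claim. So $\D$ is closed and $E$ is continuous.

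Since $\D$ is closed, $\tau$ is upper semicontinuous. It is lower semicontinuous because the solutions of (\ref{eq:Y}) depend continuously on $B_0$.

By (\ref{eq:bounds}), the displacement $|X(t)-X(0)|$ is uniformly bounded over $\D$. So $E$ is proper. A proper continuous bijection between these locally compact spaces is a homeomorphism. The statement about analyticity follows from Proposition~\ref{prop:nocaustic}(a).

(ii) $F$ is the restriction of $E$ to the graph of $\tau$, so it is a homeomorphism of $\Sigma$ onto a closed subset of $\Hill^0$. Put $\Omega=F(\Sigma^+)$. Since $\Sigma^+$ is dense in $\Sigma$, we have $F(\Sigma)=\overline\Omega$. This set is disjoint from $\Sigma=E(\Sigma\times\{0\})$, because $\tau>0$ and $E$ is injective.

The point $E(B_0,t)$ is degenerate exactly when $B_0\in\Sigma^0$ or $t=\tau(B_0)$. Hence $\Hill^0\setminus\Omega$ is the image under $E$ of the closed set $\{(B_0,t)\in\D:B_0\in\Sigma^0\}$. In particular $\Omega$ is open in $\Hill^0$. Finally, the regular simplex collapses homothetically for all masses, so the total collision belongs to $\Omega$.
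\end{proof}

{\bf Remark.} Let $n=3$ and $m_1=m_2$. Exchanging these two bodies is a symmetry of $E$. Since $E$ is injective, a brake arc on which $r_{13}=r_{23}$ at one instant is isosceles at all instants. For three equal masses this recovers the Newtonian case of the second theorem of \cite{LOSQ}, conjectured in \cite{MMV}: the order of the sides is preserved up to the first syzygy.

\section{The Image in the Three-Body Problem}\label{SecImage}

From now on $n=3$. By Theorem~\ref{thm:fill}, the boundary of $\Omega$ in the syzygy plane is $F(\Sigma^0)$. It remains to locate this set.

\subsection{Collinear Brake Orbits}
A collinear brake orbit is given by a single row vector $x(t)$. Label the bodies so that $m_2$ is in the middle, and orient the line so that
$$a=xe_{12}>0,\qquad b=xe_{23}>0 .$$
Put $c=a+b$. Let $y$ be a row vector solving the linear equation $\ddot y=-yA$ along this orbit. In the coordinates $u=ye_{12}$, $v=ye_{23}$ the equation reads
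\begin{equation}\label{eq:gaps}
\ddot u=-\alpha_1u+\beta_1v,\qquad\ddot v=\beta_2u-\alpha_2v,
\end{equation}
where $\alpha_1=(m_1+m_2)a^{-3}+m_3c^{-3}$, $\alpha_2=(m_2+m_3)b^{-3}+m_1c^{-3}$, and
$$\beta_1=m_3(b^{-3}-c^{-3})>0,\qquad\beta_2=m_1(a^{-3}-c^{-3})>0 .$$
The signs of $\beta_1$ and $\beta_2$ are what we need.

The pair $(a,b)$ itself solves (\ref{eq:gaps}). Choose a second solution $(u,v)$ with zero initial velocity such that
$$\psi=\frac vb-\frac ua$$
satisfies $\psi(0)=1$. Then $ab\psi=av-bu$ is a constant multiple of $\det Y$, so $\psi>0$ on $[0,\tau)$. From (\ref{eq:gaps}) we find $(a\dot u-u\dot a)^{\textstyle\cdot}=\beta_1ab\psi$ and $(b\dot v-v\dot b)^{\textstyle\cdot}=-\beta_2ab\psi$. Therefore
\begin{equation}\label{eq:psi}
\dot\psi=-\frac{p_1}{a^2}-\frac{p_2}{b^2},\qquad p_i(t)=\int_0^t\beta_i\,ab\,\psi\,dt .
\end{equation}

The following lemma gives another proof of the fact, due to \cite{MMV}, that the image of $F$ contains the binary collisions.

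\begin{lemma}\label{lem:nocollision}
A collinear brake orbit has no collision on $[0,\tau]$.
\end{lemma}

\begin{proof}
On $(0,\tau)$ the functions $p_i$ are positive and increasing, and $\psi>0$. By (\ref{eq:psi}), $a^{-2}$ and $b^{-2}$ are integrable on $[0,\tau)$. If $a(\tau)=0$, then $a(t)^2\le(\tau-t)\int_0^\tau\dot a^2$, and $a^{-2}$ is not integrable. The same argument applies to $b$.
\end{proof}

Next comes a maximum principle for the variational equation of the collinear problem, which is $\ddot\eta=2\eta A$.

\begin{lemma}\label{lem:maximum}
Along a collinear brake orbit, let the row vector $\eta$ satisfy
$$\ddot\eta=2\eta A,\qquad\dot\eta(0)=0,\qquad\eta(\tau)=\kappa\,x(\tau).$$
If $\kappa=0$, then $\eta\equiv0$. If $\kappa>0$, then $\eta e_{12}>0$ and $\eta e_{23}>0$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $W$ solve $\ddot W=2WA$ with $W(0)=\Id$ and $\dot W(0)=0$. For each row vector $z$, the function $|zW|^2$ is convex and has zero derivative at $t=0$. So it never decreases, and $W$ is invertible on $[0,\tau]$. Since $\eta=\eta(0)W$, the first assertion follows.

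The matrix $S=W^{-1}\dot W$ satisfies $\dot S=2A-S^2$ and $S(0)=0$, and we have $\dot\eta=\eta S$. Write these equations in the coordinates $(\eta e_{12},\eta e_{23})$. By (\ref{eq:gaps}), the off-diagonal entries of $A$ become $-\beta_1$ and $-\beta_2$. Each off-diagonal entry $s$ of $S$ therefore obeys an equation
$$\dot s=-2\beta_i-(\tr S)\,s,\qquad s(0)=0,$$
and so $s\le0$. In backward time, then, the linear system $\dot\eta=\eta S$ has nonnegative off-diagonal coefficients. Such a system preserves the open positive quadrant, which contains $\eta(\tau)$.
\end{proof}

\subsection{The Curves of Focal Points}
By Lemma~\ref{lem:nocollision} and Proposition~\ref{prop:nocaustic}(b), $\tau$ and $F$ are analytic along $\Sigma^0$.

\begin{proposition}\label{prop:transverse}
The shape $\theta\circ F$ of the focal point has no critical points on $\Sigma^0$.
\end{proposition}

\begin{proof}
Let $x_\e$ be a family of collinear brake orbits whose initial points move along $\Sigma^0$ with nonzero speed, and let $\tau_\e$ be their focal times. Suppose that the derivative of $x_\e(\tau_\e)$ at $\e=0$ is a multiple of $x_0(\tau_0)$. Replace $x_\e(t)$ by
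$$k^{-2/3}x_\e(kt),\qquad k=\tau_\e/\tau_0 .$$
The new family consists of brake orbits of varying energy, all with focal time $\tau_0$.

Its derivative $\eta$ at $\e=0$ satisfies the hypotheses of Lemma~\ref{lem:maximum} for some $\kappa$. We have $\eta(0)\ne0$, because $\Sigma^0$ is transverse to the rays from the origin. So $\kappa\ne0$. After changing the sign of $\e$ if necessary, $\kappa>0$. By the lemma, all three mutual distances then have positive $\e$-derivative at every $t\in[0,\tau_0]$. By (\ref{eq:newton}), the derivative $A'(t)$ of the matrices $A_\e(t)$ of the new family is negative definite.

The matrices $Y_\e(\tau_0)$ have rank one. So there are nonzero solutions $y_\e$ of $\ddot y_\e=-y_\e A_\e$, continuous in $\e$, with $\dot y_\e(0)=0$ and $y_\e(\tau_0)=0$. Integrating by parts twice gives
$$\int_0^{\tau_0}y_\e(A_\e-A_0)y_0^T\,dt=0 .$$
Divide by $\e$ and let $\e\to0$. We get $\int_0^{\tau_0}y_0A'y_0^T\,dt=0$, which is impossible.
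\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)--(iii)]
By Theorem~\ref{thm:fill} and Lemma~\ref{lem:nocollision}, the set $\Hill^0\setminus\Omega$ contains no collisions. So $\Omega$ contains the three collision rays, and we put $\rho=\infty$ there.

Let $\Sigma_j$ be the arc of $\Sigma^0$ on which $m_j$ is the middle mass. By Lemma~\ref{lem:nocollision}, $\theta\circ F$ maps $\Sigma_j$ into the open interval of collinear shapes of type $j$. By Proposition~\ref{prop:transverse}, this map is strictly monotone and has an analytic inverse. Both ends of $\Sigma_j$ go to infinity, and $F$ is proper, so $r\circ F\to\infty$ at both ends. Since $hr\le V(\theta)$ in the Hill region, $\theta\circ F$ tends to a collision shape at each end. Therefore it maps $\Sigma_j$ onto the whole interval, and $F(\Sigma_j)$ is an analytic graph $r=\rho(\theta)$. We have $\rho>0$ because $0\in\Omega$, and $\rho<V/h$ because $\overline\Omega$ is disjoint from $\Sigma$.

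Now consider a ray from the origin which is not a collision ray. It starts in $\Omega$, meets the boundary $F(\Sigma^0)$ of $\Omega$ only at $r=\rho(\theta)$, and is outside $\overline\Omega$ at $r=V(\theta)/h$. So its intersection with $\Omega$ is $0\le r<\rho(\theta)$. The remaining assertions are contained in Theorem~\ref{thm:fill} and Proposition~\ref{prop:nocaustic}(b).
\end{proof}

\subsection{The Cusps}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iv)]
Consider the collinear brake orbits of energy $-h$ with $R=b(0)\to\infty$. Put $\mu=m_1+m_2$ and $a_0=m_1m_2/h$, so that $a(0)\to a_0$. All estimates below are uniform on $[0,\tau]$.

By (\ref{eq:bounds}) we have $\tau=O(1)$, $a=O(1)$ and $b=R+O(1)$. In particular, $R\to\infty$ is equivalent to $b(\tau)\to\infty$. Newton's equation for $a$ is
$$\ddot a=-\mu a^{-2}+m_3(b^{-2}-c^{-2})=-\mu a^{-2}\big(1+O(R^{-3})\big).$$
With $\sigma(t)=\int_0^ta^{-2}dt$, it gives
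\begin{equation}\label{eq:kepler}
-\dot a=(1+o(1))\,\mu\sigma,\qquad\dot a^2=(1+o(1))\,2\mu\Big(\frac1a-\frac1{a(0)}\Big).
\end{equation}

In (\ref{eq:psi}) we have $0\le\psi\le1$, so $p_2=O(R)\,\sigma$. The first equation of (\ref{eq:kepler}) gives $\int_0^\tau\sigma\,dt=O(1)$. Hence $\int_0^\tau p_2b^{-2}dt=O(R^{-1})$. Also $\beta_1=(1+o(1))\,3m_3aR^{-4}$. Thus
\begin{equation}\label{eq:psiasym}
1-\psi(t)=\int_0^tp_1\,d\sigma+O(R^{-1}),\qquad p_1(t)=(1+o(1))\frac{3m_3}{R^3}\int_0^ta^2\psi\,dt .
\end{equation}
Since $\psi(\tau)=0$ and $p_1=O(R^{-3})$, we must have $\sigma(\tau)\to\infty$. By (\ref{eq:kepler}), $a(\tau)\to0$.

Fix a small $\delta>0$ and let $t_\delta$ be the time at which $a=\delta$. Then $\sigma(t_\delta)$ stays bounded as $R\to\infty$, so $\psi\to1$ uniformly on $[0,t_\delta]$. The interval $[t_\delta,\tau]$ contributes only $O(\delta^2)$ to $\int a^2\psi\,dt$. Using (\ref{eq:kepler}) to take $a$ as the variable of integration, we find for $t_\delta\le t\le\tau$ that
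$$\int_0^ta^2\psi\,dt=J+O(\delta^2)+o(1),$$
where
$$J=\int_0^{a_0}\frac{a^2\,da}{\sqrt{2\mu(a^{-1}-a_0^{-1})}}=\frac{5\pi}{16}\sqrt{\frac{a_0^7}{2\mu}} .$$
Substitute this into (\ref{eq:psiasym}) at $t=\tau$. Let $R\to\infty$ and then $\delta\to0$. The result is $\sigma(\tau)\sim R^3/(3m_3J)$. Finally, by (\ref{eq:kepler}),
$$a(\tau)\sim\frac2{\mu\,\sigma(\tau)^2}\sim\frac{18\,m_3^2J^2}{\mu R^6}=\Big(\frac{15\pi}{16}\,\frac{m_3}{\mu}\Big)^2\frac{a_0^7}{R^6}.$$
Since $b(\tau)\sim R$, this is the stated formula.
\end{proof}

\end{document}
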